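# The convergence hypothesis in the Chizat–Bach theorems: global margin maximization for almost all data, and two counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chizat and Bach proved that an infinitely wide two-homogeneous network, trained with the logistic or exponential loss, finds a global max-margin classifier, provided that its normalized weights and its dual variables converge. They left both convergences open. We settle the question in the standard regime where the loss falls below the threshold forcing zero training error.

The weights always converge in direction. For almost every rescaling of the samples, the dual variables converge and the margin is globally maximal, already at large finite width. For exceptional data, both conclusions can fail. For squared-ReLU networks we obtain a global margin theorem with no hypothesis on the trajectory. With weight decay, we prove unconditional global convergence for definable losses and show that it fails for smooth strongly convex ones.

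## 1. Setting and results

Let $\Phi=(\Phi_1,\dots,\Phi_n):\mathbb R^d\to\mathbb R^n$, with $d\ge2$. In classification, $\Phi_i(w)$ is the output of the neuron $w$ on sample $i$, multiplied by the label. We assume throughout:

**(H)** $\Phi$ is positively 2-homogeneous, is $C^1$ with Lipschitz derivative, and is definable in the o-minimal structure $\mathbb R_{\mathrm{an,exp}}$.

Homogeneous semialgebraic and subanalytic maps are definable, so (H) covers the features allowed by assumptions (A1) and (A3) of [4].

A *state* is a random vector $X\in L^2(\Omega;\mathbb R^d)$ on any probability space. Its law is the distribution of the neurons, and a uniform law on $m$ points is a network of width $m$. Set
$$M=\|X\|^2,\qquad f=\mathbb E\,\Phi(X),\qquad K_{ij}=\mathbb E\,\nabla\Phi_i(X)\cdot\nabla\Phi_j(X).$$
Let $U=X/\|X\|$, and define a probability measure $\nu$ on $\mathbb S^{d-1}$ by $\int\varphi\,d\nu=\mathbb E\,|U|^2\varphi(U/|U|)$. The maximal margin is
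$$\gamma_*=\max_{\nu\in\mathcal P(\mathbb S^{d-1})}\ \min_i\int\Phi_i\,d\nu .$$

Let $\ell(z)=e^{-z}$ or $\ell(z)=\log(1+e^{-z})$. Put $L=\sum_i\ell(f_i)$ and $S=-\log L$. We study
$$\dot X=\sum_i q_i\nabla\Phi_i(X),\qquad q_i=\frac{\ell'(f_i)}{\sum_j\ell'(f_j)}. \tag{1}$$
The *dual variable* $q$ lies in the probability simplex $\Delta$. Up to a reparametrization of $[0,\infty)$, equation (1) is the gradient flow of $L$, and the law of $X_t$ is the Wasserstein gradient flow of [4].

The right side of (1) is Lipschitz on bounded sets and has linear growth, so solutions are unique and global. Using an optimal coupling, we see that on bounded time intervals they depend continuously on the initial law in $W_2$.

An initial law is *omnidirectional* if it charges every nonempty open cone of $\mathbb R^d\setminus\{0\}$. This is the support assumption of [4].

### Previous results

Chizat and Bach [4, §3] proved that, from an omnidirectional law, the limit of $\nu_t$ has margin $\gamma_*$ **if** $\nu_t$ and $\nabla S(f_t)$ converge. They state these two convergences as an open question. Their earlier theorem [3, Theorem 3.3] gives global optimality for convex losses, again **if** the flow converges. The extensions by Wojtowytsch [15] and by Petit, Poon and Peyré [13] retain a convergence hypothesis. Chizat [2] avoids it for nondegenerate sparse problems with suitably chosen step sizes.

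At finite width, once $L<\ell(0)$, Lyu and Li [12] showed that limit directions are KKT points of the margin problem. Ji and Telgarsky [10] proved directional convergence in that setting. They also obtained an approximate global margin guarantee, under a covering condition on the trajectory.

Recently, Wang, Jiang, Li, Liu, Wang and Yang [14] proved convergence and global optimality of Wasserstein–Fisher–Rao descent for Gaussian mixtures. They combine an exact finite representation of moments with the analytic Łojasiewicz inequality on a compact parameter set. In the margin problem the mass diverges, the limiting objective is nonsmooth, and convergence of $\nu_t$ does not imply convergence of $q_t$.

### New results

Call $\Phi$ *regular* if, at every state with $\min_i f_i>0$, the vectors $\nabla\Phi_i(X)\in L^2$ for which $f_i$ is minimal are linearly independent.

**Theorem 1.** Suppose that $L<\ell(0)$ at some time along (1).

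- **(a)** $\int_0^\infty\|\dot U_t\|\,dt<\infty$. In particular, $\nu_t$ converges weakly to some $\nu_\infty$.
- **(b)** If $\Phi$ is regular, then $q_t$ and $\nabla S(f_t)$ converge.
- **(c)** If $\Phi$ is regular and the initial law $\mu_0$ is omnidirectional, then $\nu_\infty$ has margin $\gamma_*$. Moreover, every initial law in a $W_2$-neighbourhood of $\mu_0$, including finitely supported ones, leads to a limit with margin exactly $\gamma_*$.

The hypotheses can be verified before training.

**Proposition 2.**

- **(i)** For Lebesgue-almost every $c\in(0,\infty)^n$, the map $(c_i\Phi_i)_i$ is regular.
- **(ii)** Suppose that $\gamma_*>0$, that $X_0$ has an omnidirectional law, and that $f(X_0)=0$. For all sufficiently large $\alpha$, the flow from $\alpha X_0$ reaches $L<\ell(0)$.

**Corollary 3.** Let $k\ge2$. For almost every $(x_1,\dots,x_n)\in(\mathbb R^k)^n$ and all labels in $\{\pm1\}$, there is $\alpha_0$ with the following property. Fix $\alpha\ge\alpha_0$ and initialize
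$$h(x)=\frac1m\sum_{j=1}^m\big[(u_j\cdot x)_+^2-(v_j\cdot x)_+^2\big]$$
with independent $N(0,\alpha^2\mathrm{Id})$ weights. Almost surely, for all sufficiently large $m$, gradient flow converges in direction to a network whose normalized margin is maximal among all widths. The same holds for the infinite-width flow.

Regularity cannot be dropped from Theorem 1(b) or (c).

**Theorem 4.** There are four linearly independent semialgebraic features on $\mathbb R^8$ satisfying (H), with $\Phi\circ T=-\Phi$ for a linear isometry $T$, and an initial density bounded above and below by positive multiples of a Gaussian density, such that:

- $L\to0$;
- neither $q_t$ nor $\nabla S(f_t)$ converges;
- $\nu_\infty$ has margin strictly below $\gamma_*$.

This example satisfies every assumption of the implicit-bias theorem of [4] except convergence of $\nabla S$.

Our last two results concern the setting of [3]: the flow $\dot X=-\nabla F$, where $F=R(f)+\lambda M$ and $\lambda>0$.

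**Theorem 5.** Let $R\ge0$ be convex and definable, with locally Lipschitz gradient. Every trajectory has finite length in $L^2$. From an omnidirectional law, and from every law in a $W_2$-neighbourhood of it, the limit minimizes $F$ over all states.

**Theorem 6.** Let $\Phi(w)=\frac12ww^{\mathsf T}$ on $\mathbb R^8$, and let $\mu_0$ be uniform on a centred sphere or a centred isotropic Gaussian. There is a $C^\infty$, strongly convex $R\ge0$ with bounded Hessian for which $\lim_{t\to\infty}F(X_t)>\min F$.

Thus the convergence hypothesis of [3, Theorem 3.3] cannot be removed in general. Nonconvergent smooth gradient dynamics are known [1], including in matrix factorization [8]. The point of Theorem 6 is that the limiting loss is suboptimal from a standard initialization.

**Scope.** We do not decide whether (1) reaches $L<\ell(0)$ at every initialization scale. Assumption (H) excludes the nondifferentiable ReLU. The features in Theorem 4 are specially constructed.

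### Method

We follow the approach of Frouvelle and Liu [7] to an alignment equation on the sphere. There, dissipation gives only an $L^2$ bound on the speed of the normalized mean field. They improve it to $L^1$ by an argument involving finitely many moments. The equation then becomes asymptotically autonomous, and its characteristics identify the limit.

Their moment identity is specific to their model. We replace it by Kurdyka's inequality in a finite-dimensional model of the moments, with the inverse norm as an extra variable. The finite model is the device also used in [14], and Theorem 5 is the counterpart of that work for definable networks.

Frouvelle and Liu also show that mass stored near a repelling point can be released on a prescribed schedule [7, §2.2]. We use this mechanism to control $q_t$ in Theorem 4.

## 2. Tools

We use two facts from o-minimal geometry.

**Kurdyka's inequality** [11, Theorem 1]. Let $h>0$ be a definable $C^1$ function on a bounded open subset of Euclidean space. There are $\varepsilon>0$ and an increasing $C^1$ function $\psi:(0,\varepsilon)\to(0,\infty)$ such that $\psi'(h)|\nabla h|\ge1$ wherever $h<\varepsilon$.

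**Definable Sard theorem.** The critical values of a definable $C^1$ map form a null set. Indeed, for every $r$ the domain is a finite union of $C^r$ cells on which the map is $C^r$ [6]. A critical point remains critical for the restriction to its cell, and the classical Sard theorem applies for large $r$.

Let $N=1+n+n(n+1)/2$. For $W=(w_1,\dots,w_N)\in\mathbb R^{Nd}$, define $M,f,K$ using sums in place of expectations. Then $K(W)$ is the Gram matrix of the gradients $\nabla f_i(W)$.

**Lemma 7.** For every state $X$ there is $W\in\mathbb R^{Nd}$ with the same $(M,f,K)$.

*Proof.* Assume $M>0$, since otherwise $W=0$ works. By homogeneity, $(f,K)/M$ is the $\nu$-average of a continuous map $\mathbb S^{d-1}\to\mathbb R^{N-1}$. By Carathéodory's theorem it is a convex combination of the values at $N$ points $\theta_j$, with weights $m_j$. Take $w_j=\sqrt{Mm_j}\,\theta_j$. ∎

The next lemma is the escape argument of [3, 4].

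**Lemma 8.** Suppose that $\dot X=\sum_i p_i(t)\nabla\Phi_i(X)$, where $p$ is continuous and $p(t)\to p_*$. If the initial law is omnidirectional, then
$$\liminf_{t\to\infty}t^{-1}\log M_t\ge4\max_{\mathbb S^{d-1}}\langle p_*,\Phi\rangle .$$

*Proof.* Let $g_t$ and $g$ be the restrictions of $\langle p(t),\Phi\rangle$ and $\langle p_*,\Phi\rangle$ to the sphere. A characteristic $x=r\theta$ satisfies
$$\dot\theta=\nabla_{\mathbb S}g_t(\theta),\qquad \tfrac{d}{dt}\log r^2=4g_t(\theta).$$
Take $c<c'<\max g$, with $c'$ not a critical value of $g$. For all $t$ beyond some $T$, we have $\nabla_{\mathbb S}g\cdot\nabla_{\mathbb S}g_t>0$ on $\{g=c'\}$ and $g_t>c$ on $\{g>c'\}$. Hence the cone over $\{g>c'\}$ is forward invariant after time $T$, and in it $r^2$ grows at least like $e^{4ct}$.

The time-$T$ flow is a positively homogeneous homeomorphism. The preimage of this cone is therefore a nonempty open cone, and has positive initial mass. Let $c\uparrow\max g$. ∎

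## 3. Proof of Theorem 1

### Step 1: a monotone margin

We use a smoothed margin, as in [10, 12]. Both losses satisfy
$$\frac{e^{-z}}{1+e^{-z}}\le-\ell'(z)\le\ell(z)\le e^{-z}. \tag{2}$$
Write $\underline f=\min_i f_i$. Then $\nabla S=\beta q$, where $(1+e^{-\underline f})^{-1}\le\beta\le1$. When $\underline f\ge0$, we have $\beta\ge\frac12$, and (2) gives
$$|S-\underline f|\le\log(2n),\qquad q_i\le2e^{-(f_i-\underline f)},\qquad 0\le\langle q,f\rangle-\underline f\le n. \tag{3}$$
Also $(1-\beta)\langle q,f\rangle\le e^{-\underline f}(\underline f+n)\le n+1$. So there is $C_0=C_0(n)$ such that
$$H:=\beta\langle q,f\rangle-S+C_0\in[0,2C_0]\qquad\text{whenever }\underline f\ge0.$$

Euler's identity $\langle X,\nabla\Phi_i(X)\rangle=2f_i$ gives
$$\dot M=4\langle q,f\rangle,\qquad \dot U=\sum_iq_i\nabla\Phi_i(U)-2\langle q,f(U)\rangle U, \tag{4}$$
$$\dot S=\beta\|\dot X\|^2=\beta\Big(\frac{4\langle q,f\rangle^2}{M}+M\|\dot U\|^2\Big).$$
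For $\Gamma=(S-C_0)/M$, it follows that
$$\dot\Gamma=\beta\|\dot U\|^2+\frac{4\langle q,f\rangle H}{M^2}\ge\frac12\|\dot U\|^2\qquad\text{whenever }\underline f\ge0. \tag{5}$$

Since $L$ is nonincreasing, once $L<\ell(0)$ we have $\underline f\ge\eta>0$ forever. Then $\dot M\ge4\eta$ and $\dot S\ge\frac\eta2\dot M/M$, so $M$ and $S$ tend to infinity.

Thus $\Gamma$ is eventually positive and nondecreasing. It is bounded above, by (3) and $|f|\le CM$, so it has a limit $\gamma>0$. By (3),
$$\min_i f_i(U_t)\to\gamma,\qquad \dot M/M\to4\gamma. \tag{6}$$
In particular, $\gamma\le\gamma_*$ and $M^{-1/2}$ is integrable in time.

### Step 2: from $L^2$ to $L^1$

For $u\in\mathbb R^{Nd}$ with $\frac12<|u|<2$, and $0<\sigma<1$, put
$$\Gamma_N(u,\sigma)=\sigma^2\Big[S\Big(\frac{f(u)}{\sigma^2|u|^2}\Big)-C_0\Big].$$
This function is definable and $C^1$.

Consider any state with $M>1$ and $\underline f\ge0$. Set $\sigma=M^{-1/2}$, and use Lemma 7 to choose a unit vector $u$ with the same $f$ and $K$ as $U$. Then $\Gamma_N(u,\sigma)=\Gamma$, and differentiation gives
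$$|\nabla_u\Gamma_N|^2=\beta^2\big(q^{\mathsf T}K(U)q-4\langle q,f(U)\rangle^2\big)=\beta^2\|\dot U\|^2,\qquad \partial_\sigma\Gamma_N=-2\sigma H.$$
Apply Kurdyka's inequality to $\gamma-\Gamma_N$ on the set where it is positive. We obtain
$$\psi'(\gamma-\Gamma)\big(\|\dot U\|+4C_0M^{-1/2}\big)\ge1\qquad\text{if }0<\gamma-\Gamma<\varepsilon. \tag{7}$$
Here $\psi$ and $\varepsilon$ depend only on $\Phi,\ell,\gamma$. In particular, (7) holds simultaneously at every width.

If $\Gamma$ reaches $\gamma$ in finite time, then $U$ is constant afterwards, by (5). Otherwise (7) holds for all large $t$. At those times when $\|\dot U\|\ge4C_0M^{-1/2}$, inequalities (5) and (7) give
$$-\tfrac d{dt}\psi(\gamma-\Gamma)\ge\tfrac12\psi'(\gamma-\Gamma)\|\dot U\|^2\ge\tfrac14\|\dot U\|.$$
The left side is always nonnegative. Hence, at all large times,
$$\|\dot U\|\le-4\tfrac d{dt}\psi(\gamma-\Gamma)+4C_0M^{-1/2}.$$
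The right side is integrable. So $U_t\to U_\infty$ in $L^2$, which proves (a).

### Step 3: the dual variable

Let $\bar f=f(U_\infty)$, $\bar K=K(U_\infty)$ and $J=\{i:\bar f_i=\gamma\}$. By (3), $q_i\to0$ for $i\notin J$.

By (a), there are times $t_k\to\infty$ along which $\dot U\to0$ and $q$ converges to some $q_*\in\Delta$ supported in $J$. Equation (4) gives
$$\sum_iq_{*i}\nabla\Phi_i(U_\infty)=2\gamma U_\infty,\qquad\text{hence}\qquad \bar Kq_*=4\gamma\bar f .$$
Regularity says that the submatrix $\bar K_{JJ}$ is positive definite.

Set $p_i=e^{-f_i}/\sum_je^{-f_j}$. Since $\underline f\to\infty$, (2) shows that $p-q\to0$. Consider the relative entropy
$$V=\sum_iq_{*i}\log(q_{*i}/p_i).$$
We have $\dot V=\langle q_*-p,\dot f\rangle$ and $\dot f=MK(U)q$. Therefore
$$\frac{\dot V}{M}=-\langle p-q_*,\bar K(p-q_*)\rangle-4\gamma\langle p-q_*,\bar f\rangle+o(1)\le-c|p-q_*|^2+o(1).$$
The inequality uses $p_i\to0$ off $J$, and $\langle p,\bar f\rangle\ge\gamma=\langle q_*,\bar f\rangle$.

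As a function of $p$, $V$ is continuous at $q_*$ and vanishes there. Thus, for each $\eta>0$, the condition $V\ge\eta$ keeps $p$ away from $q_*$, and so implies $\dot V\le-1$ at all large times. Hence $V\to0$, and $p\to q_*$ by Pinsker's inequality. Since $\beta\to1$, this proves (b).

### Step 4: global optimality

Lemma 8 and (6) give $\max_{\mathbb S^{d-1}}\langle q_*,\Phi\rangle\le\gamma$. For every probability measure $\nu$ on the sphere,
$$\min_i\int\Phi_i\,d\nu\le\int\langle q_*,\Phi\rangle\,d\nu\le\gamma.$$
So $\gamma=\gamma_*$.

Take $\varepsilon$ from (7) at level $\gamma_*$. At some finite time we have $L<\ell(0)$, $M>1$ and $\Gamma>\gamma_*-\varepsilon$. These inequalities hold at the same time for all initial laws sufficiently close to $\mu_0$.

By Step 1, each such flow has a limiting margin $\gamma'\in(\gamma_*-\varepsilon,\gamma_*]$. If $\gamma'<\gamma_*$, then (7) gives
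$$\liminf_{t\to\infty}\|\dot U\|\ge1/\psi'(\gamma_*-\gamma')>0,$$
contradicting (a) for that flow. This proves (c). ∎

## 4. Verifying the hypotheses

**Proof of Proposition 2(i).** Suppose that $(c_i\Phi_i)_i$ is not regular. Rescale an offending state so that $c_if_i=1$ on its set $J$ of minimizing indices. The matrix $K_{JJ}$ is singular. By Lemma 7, $(1/c_i)_{i\in J}$ is a critical value of $(f_i)_{i\in J}:\mathbb R^{Nd}\to\mathbb R^J$. Apply the definable Sard theorem to each of the finitely many sets $J$. ∎

**Proof of Proposition 2(ii).** This is a lazy-training estimate in the spirit of [5]. Since $\gamma_*>0$, no function $\langle q,\Phi\rangle$ with $q\in\Delta$ vanishes identically. Omnidirectionality then gives $q^{\mathsf T}K(X_0)q>0$. By compactness and continuity, there are $r,\kappa>0$ such that
$$q^{\mathsf T}K(X)q\ge\kappa^2\qquad\text{for }q\in\Delta,\ \|X-X_0\|\le r.$$

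The flow from $\alpha X_0$ thus has speed at least $\kappa\alpha$ until it has travelled length $r\alpha$. It starts with $L=n\ell(0)$, so $\underline f$ is bounded below and $\beta\ge\beta_0>0$, uniformly in $\alpha$. Since $\dot S=\beta\|\dot X\|^2$, the function $S$ gains at least $\beta_0\kappa r\alpha^2$ along this piece. For large $\alpha$ the gain exceeds $\log n$. ∎

**Proof of Corollary 3.** Multiplying $x_i$ by $r_i>0$ multiplies $\Phi_i$ by $r_i^2$. By Lemma 7, the irregular data sets form a semialgebraic set. Proposition 2(i) and Fubini's theorem in polar coordinates show that it is null.

For almost all data, the inputs are nonzero and pairwise nonparallel. The functions $(u\cdot x_i)_+^2$ then fail to be $C^2$ on distinct hyperplanes, so they are linearly independent. Exchanging $u$ and $v$ reverses the sign of $\Phi$. The convex cone generated by the values of $\Phi$ is therefore $\mathbb R^n$, and $\gamma_*>0$.

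The Gaussian law is omnidirectional and has $f=0$. Its empirical measures converge almost surely in $W_2$. Apply Proposition 2(ii) and Theorem 1(c). ∎

## 5. Proof of Theorem 4

Packets of mass leave a repelling direction at regular intervals and force $q_t$ to cycle through the four vertices $e_1,\dots,e_4$ of $\Delta$. This cycling suppresses the growth of a direction with a better margin.

### A stable switching sequence

Let
$$B_1=-B_3=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad B_2=\operatorname{diag}(0,\log\coth^21),\qquad B_4=\operatorname{diag}(0,-\Lambda).$$
All four matrices have $(1,1)$ entry zero. The $(1,1)$ entry of $e^{B_3}e^{B_2}e^{B_1}$ is $\cosh^21-\coth^21\,\sinh^21=0$. Hence $P=e^{B_4}e^{B_3}e^{B_2}e^{B_1}$ tends to a nilpotent matrix as $\Lambda\to\infty$. Fix $\Lambda$ and an operator norm with $\|P\|_*<e^{-12}$.

Let $\bar q(t)=e_j$ for $t\in[j-1,j)+4\mathbb Z$. By Grönwall's inequality, there is $\delta\in(0,\frac1{10})$ with the following property. If $q$ takes values in $\Delta$ and
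$$\int_{4k}^{4k+4}|q-\bar q|_1\,dt\le52\delta, \tag{8}$$
then the propagator of $\dot Z=\sum_iq_iB_iZ$ over $[4k,4k+4]$ has norm at most $e^{-12}$.

### The features

For $y\in\mathbb R^2$ off the axes, put $\tau=\log|y_2/y_1|$ and
$$\chi_i(y)=y_1^2\,(e^\tau-e^{i-1})_+^2\,(e^i-e^\tau)_+^2 .$$
Set $\chi_i=0$ on the axes. These functions are semialgebraic, satisfy (H), and are positive exactly when $i-1<\tau<i$. For $y,z,y',z'\in\mathbb R^2$, define
$$\Psi_i(y,z)=\tfrac a2(|y|^2+|z|^2)+\tfrac12y_2^2-\epsilon\chi_i(y)+|z|^2+\tfrac12z^{\mathsf T}B_iz,$$
$$\Phi_i(y,z,y',z')=\Psi_i(y,z)-\Psi_i(y',z').$$
We choose $\epsilon\in(0,1)$ below. Take $a\ge1$ large enough that $\Psi_i\ge0$ for all such $\epsilon$.

Exchanging primed and unprimed variables reverses the sign of $\Phi$. If $\sum c_i\Phi_i=0$, evaluation on the $y_2$-axis gives $\sum c_i=0$. Then $\sum c_i\chi_i=0$, so $c=0$. Finally, the unit vector on the $z_1$-axis shows that
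$$\gamma_*\ge(a+2)/2. \tag{9}$$

### The characteristics

Whatever $q_t$ is, the norm of $(y',z')$ is nonincreasing, because $\Psi_i\ge0$. Also $z_t=e^{(a+2)t}Z_tz_0$, where $Z_0=\mathrm{Id}$.

Outside the window $0\le\tau\le4$, we have $\dot\tau=1$ and $\frac d{dt}\log|y_1|=a$. Inside it, both identities hold up to $O(\epsilon)$, uniformly in $q$. For small $\epsilon$, a characteristic spends at most 8 time units in the window. We can therefore fix $\epsilon$ so that every characteristic off the axes satisfies
$$|\tau_t-\tau_0-t|\le\delta,\qquad \frac12\le\frac{y_1(t)^2}{e^{2at}y_1(0)^2}\le2\qquad(t\ge0). \tag{10}$$

### The initial law

Take the four blocks independent. Let $z,y',z'$ be standard Gaussians, and let $y$ have density proportional to
$$\omega(\tau)\,e^{-|y|^2/(2\alpha^2)},\qquad \omega(\tau)=\kappa+\mathbf 1_{\{\operatorname{dist}(\tau,4\mathbb Z)\le\delta\}}.$$
In polar coordinates, one finds that the law of $\tau_0$, weighted by $y_1^2$, is
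$$C_\kappa\alpha^2\,\omega(\tau)\,\frac{e^\tau}{(1+e^{2\tau})^2}\,d\tau .$$
By (10), a characteristic in the window at time $t$ has $\tau_0\in[-t-\delta,\,4-t+\delta]$. On this interval, the fraction above is comparable to $e^{-t}$.

Call $t$ a *$j$-time* if $t\in4k+[j-1+3\delta,\ j-3\delta]$ for some integer $k\ge0$. At such a time, the packet $|\tau_0+4k|\le\delta$ lies in $j-1+\delta\le\tau\le j-\delta$, and all other packets lie outside the window. Hence, with $c,C>0$ independent of $\kappa,\alpha,t$,
$$\mathbb E\chi_j\ge c\,C_\kappa\alpha^2e^{(2a-1)t},\qquad \mathbb E\chi_i\le C\kappa\,C_\kappa\alpha^2e^{(2a-1)t}\quad(i\ne j). \tag{11}$$
Fix $0<\kappa<c/(2C)$.

### The induction

We claim that, for large $\alpha$, $\|Z_{4k}\|_*\le e^{-12k}$ for all $k$. This holds for $k=0$. Assume it for some $k$. Then $\|Z_t\|\le Ce^{-3t}$ on $[4k,4k+4]$, so $\mathbb E|z_t|^2\le Ce^{(2a-2)t}$ there.

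At a $j$-time in this interval, (11) gives, for $i\ne j$,
$$f_i-f_j\ge c'\alpha^2e^{(2a-1)t}-C'e^{(2a-2)t}-C',$$
with constants independent of $k$ and $\alpha$. Moreover, $f_j\ge-C'$, since $\Psi_j\ge0$ and the primed variables do not grow. By (2),
$$q_i/q_j\le(1+e^{-f_j})\,e^{-(f_i-f_j)}.$$
For one sufficiently large $\alpha$, independent of $k$, this gives $|q_t-e_j|_1\le\delta$ at all these $j$-times. The remaining times in the period have total length $24\delta$. Thus (8) holds, and the claim follows for $k+1$.

So $q_t$ comes within $\delta$ of every vertex in every period, and does not converge.

By (10), $\mathbb E\,y_2^2\ge ce^{2(a+1)t}$, while all other coordinates have second moment $O(e^{2at})$. Hence $\nu_t$ concentrates on the $y_2$-axis, and $f_i/M\to(a+1)/2$ for every $i$. In particular, $L\to0$ and $\beta\to1$, so $\nabla S=\beta q$ does not converge either. The limit $\nu_\infty$ exists by Theorem 1(a), and by (9) its margin is below $\gamma_*$. ∎

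## 6. Proof of Theorem 5

Since $F\ge\lambda M$ and $F$ is nonincreasing, the flow is bounded and global. Let $F_\infty=\lim F(X_t)$. With $p=\nabla R(f)$, we have
$$\|\nabla F\|^2=p^{\mathsf T}Kp+8\lambda\langle p,f\rangle+4\lambda^2M.$$
Thus $F$ and $\|\nabla F\|$ depend only on $(M,f,K)$. Apply Kurdyka's inequality on the bounded set $\{F_\infty<F<F_\infty+1\}\subset\mathbb R^{Nd}$. By Lemma 7, for some $\varepsilon\le1$,
$$\psi'(F-F_\infty)\|\nabla F\|\ge1\qquad\text{at every state with }0<F-F_\infty<\varepsilon. \tag{12}$$
Either the trajectory is eventually stationary, or $\|\dot X\|\le-\frac d{dt}\psi(F-F_\infty)$ for large $t$. In both cases it has finite length and converges to a critical point $X_\infty$.

Put $G(w)=\langle\nabla R(f(X_\infty)),\Phi(w)\rangle+\lambda|w|^2$. Criticality and Euler's identity give $\mathbb EG(X_\infty)=0$.

Suppose that the initial law is omnidirectional. Apply Lemma 8 with $|w|^2$ appended to the features. Since $M_t$ is bounded, it gives $G\ge0$. By convexity, every state $X$ satisfies
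$$F(X)\ge F(X_\infty)+\mathbb EG(X)-\mathbb EG(X_\infty)\ge F(X_\infty).$$

A flow from a nearby law enters $\{F<F_\infty+\varepsilon\}$, and also converges to a critical point. By (12), there is no critical value in $(F_\infty,F_\infty+\varepsilon)$. Its limit is therefore a global minimizer too. ∎

## 7. Proof of Theorem 6

Write $Y=f\in\mathrm{Sym}_8$, with the trace inner product. The term $\lambda M=2\lambda\operatorname{tr}Y$ is linear. Adding an affine function preserves strong convexity, so we may absorb this term into $R$ and ignore the normalization $R\ge0$. The flow is then $\dot X=-PX$, and
$$\dot Y=-(PY+YP),\qquad P=\nabla R(Y). \tag{13}$$
Every positive semidefinite $Y$ comes from a state. We need a solution that starts at a given positive multiple of $\mathrm{Id}$ and stays suboptimal.

### Step 1: a circle of critical points

For $z\in\mathbb R^2$, put $(c_1,\dots,c_4)=(z_1,z_2,-z_1,-z_2)$, $b_j=1+c_j$ and $k_j=3c_j-1$. Define the block diagonal matrices
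$$\bar Y(z)=\bigoplus_{j=1}^4\begin{pmatrix}1&b_j\\b_j&b_j^2\end{pmatrix},\qquad \bar P(z)=\bigoplus_{j=1}^4k_j\begin{pmatrix}b_j^2&-b_j\\-b_j&1\end{pmatrix}.$$
Then
$$\langle\bar P(z),\bar Y(z')\rangle=\sum_jk_j(c_j-c_j')^2=-2|z-z'|^2. \tag{14}$$
Let $\zeta(Y)=(Y_{12}-1,Y_{34}-1)$, so that $\zeta(\bar Y(z))=z$. Set
$$R_0(Y)=\langle\bar P(\zeta(Y)),Y\rangle+\Lambda\,|Y-\bar Y(\zeta(Y))|^2.$$

By (14), $R_0(\bar Y(z))=0$ and $\nabla R_0(\bar Y(z))=\bar P(z)$. The Hessian of $R_0$ on a tangent vector $D\bar Y(z)v$ equals $4|v|^2$. On the surface $\bar Y(\mathbb R^2)$, the Hessian of the last term is positive semidefinite, with kernel exactly the tangent plane. Hence, for large $\Lambda$, $\nabla^2R_0$ is positive definite along the compact curve $\mathcal C=\{\bar Y(z):|z|=1\}$.

### Step 2: a positive definite trajectory

Call a function of $s$ *rapid* if it and all its derivatives are $O(s^{-m})$ for every $m$. For $s\ge1$, let
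$$z(s)=(1+1/s)(\cos s,\sin s),\qquad dt/ds=e^{\sqrt s},$$
$$h_j=k_j(1+b_j^2),\qquad \delta_j(s)=\exp\Big(-2\int_1^sh_j(z(u))\,e^{\sqrt u}\,du\Big).$$
On the unit circle, $h_j=3c_j^3+5c_j^2+4c_j-2$ has mean $\frac12$. So the integral over $[s-2\pi,s]$ is $(\pi+o(1))e^{\sqrt s}$. Summing over periods gives $\delta_j\le\exp(-e^{\sqrt s})$ for large $s$, and therefore $\delta_j$ is rapid.

Define $Y(s)$ and $P(s)$ block by block. Omitting the index $j$, and writing a dot for $d/dt$, the blocks are
$$\begin{pmatrix}1&b\\b&b^2+\delta\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}-bg&g\\g&h+bg\end{pmatrix},\qquad g=-\frac{bh+\dot b}{1+b^2+\delta}.$$
The entries $(1,1)$, $(1,2)$, $(2,2)$ of $PY+YP$ are $0$, $-\dot b$ and $-2b\dot b+2h\delta$. Since $\dot\delta=-2h\delta$, we get $\dot Y=-(PY+YP)$.

Moreover, $Y(s)$ is positive definite, and both $Y-\bar Y(z)$ and $P-\bar P(z)$ are rapid. Hence so are
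$$E(s)=P(s)-\nabla R_0(Y(s)),\qquad e(s)=-\int_s^\infty\langle E(u),Y'(u)\rangle\,du .$$

### Step 3: a convex loss for this trajectory

The map $(s,\eta)\mapsto(1+\frac1{s+\eta})(\cos s,\sin s)$ is a diffeomorphism of $\{s>2,\ |\eta|<1\}$ onto a spiral strip. The derivatives of its inverse grow at most polynomially in $s$.

Take a smooth product cutoff $\chi(s,\eta)$, supported in $\{s\ge3,\ |\eta|\le\frac12\}$ and equal to 1 on $\{s\ge4,\ |\eta|\le\frac14\}$. When $\zeta(Y)$ lies in the strip, with coordinates $(s,\eta)$, put
$$Q(Y)=\chi(s,\eta)\big[e(s)+\langle E(s),Y-Y(s)\rangle\big].$$
Put $Q=0$ elsewhere. Since $e$ and $E$ are rapid, $Q$ is $C^\infty$ and vanishes to infinite order on $\{|\zeta|=1\}$. Since $e'=\langle E,Y'\rangle$, we have $\nabla Q(Y(s))=E(s)$ for $s\ge4$. So $Y(s)$ eventually solves (13) for $R_1=R_0+Q$.

We now use a standard convex extension and smoothing argument (compare [9]). By (14), the tangent plane of $R_1$ at a point of $\mathcal C$ lies strictly below $R_1$ at every other point of $\mathcal C$. The Hessian is also positive definite along $\mathcal C$. By compactness, there are $c>0$ and a compact neighbourhood $\mathcal N$ of $\mathcal C$ such that
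$$R_1(V)\ge R_1(W)+\langle\nabla R_1(W),V-W\rangle+c|V-W|^2\qquad(V,W\in\mathcal N).$$

For arbitrary $V$, let $R_2(V)$ be the maximum of the right side over $W\in\mathcal N$. Then $R_2=R_1$ on $\mathcal N$, and $R_2-c|\cdot|^2$ is convex and Lipschitz. Let $\widetilde R_2$ be a mollification of $R_2$. Choose a cutoff $\vartheta$ supported in the interior of $\mathcal N$ and equal to 1 near $\mathcal C$, and set
$$R_3=\widetilde R_2+\vartheta\,(R_1-\widetilde R_2).$$
The last term tends to zero in $C^2$ with the mollification radius. For a small radius, $R_3$ is therefore smooth and strongly convex, has bounded Hessian, and equals $R_1$ near $\mathcal C$.

For $s\ge s_0$ with $s_0$ large, $Y(s)$ solves (13) for $R_3$, and $R_3(Y(s))\to0$. By strict convexity, $R_3<0$ at the midpoint of two distinct points of $\mathcal C$. That midpoint is positive semidefinite, so the limiting loss is suboptimal.

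### Step 4: an isotropic initial point

We have $\operatorname{tr}Y(s)=8+2(1+1/s)^2+\sum_j\delta_j$. Increase $s_0$ so that this has negative derivative on $[s_0,\infty)$, and put $Y_0=Y(s_0)$. Since the trajectory is bounded,
$$\operatorname{tr}(Y_0-Y(s))\ge c\,|Y_0-Y(s)|\qquad(s\ge s_0).$$

Let $\mathcal B$ be the closed unit ball of $\mathrm{Sym}_8$ centred at $A_0=\varrho\,\mathrm{Id}-\frac12\log Y_0$. Fix $\varrho$ so large that
$$\langle A,Y_0-Y(s)\rangle\ge|Y_0-Y(s)|\qquad(A\in\mathcal B,\ s\ge s_0). \tag{15}$$
Choose a smooth convex $\theta$ that vanishes on $(-\infty,0]$, has $\theta'>0$ on $(0,\infty)$, and has bounded second derivative. Put
$$R(Y)=R_3(Y)+\Lambda'\theta(\langle A,Y-Y_0\rangle).$$
By (15), the added term changes neither the forward trajectory from $Y_0$ nor the loss on the convex hull of $\mathcal C$.

Let $Z(\tau)$ be the backward trajectory from $Y_0$. Put $v=\langle A,Z-Y_0\rangle$ and $\sigma(\tau)=\Lambda'\int_0^\tau\theta'(v)$. Then
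$$Z'=\nabla R_3(Z)Z+Z\nabla R_3(Z)+\sigma'(AZ+ZA).$$
The following estimates are uniform in $A\in\mathcal B$ and $\Lambda'$, as long as $\sigma\le1$ and $\tau$ is small. Differentiating $e^{-\sigma A}Ze^{-\sigma A}$ gives
$$Z=e^{\sigma A}Y_0e^{\sigma A}+O(\tau).$$
Inequality (15), differentiated at $s_0$, and the bound $\operatorname{tr}(AZA)\ge c$ then give
$$v'\ge c-C(\sigma+\tau)+c\sigma'.$$
Since $\sigma$ is nondecreasing, integration yields $v\ge c\tau+c\sigma-C\tau(\sigma+\tau)\ge c\tau/2$.

It follows that, for large $\Lambda'$, $\sigma$ reaches 1 at a time $\tau_A$ that tends to zero uniformly as $\Lambda'\to\infty$. This time is continuous in $A$, because $\sigma'(\tau_A)>0$. Moreover, $Z(\tau_A)\to\Xi(A):=e^AY_0e^A$ uniformly on $\mathcal B$.

The map $\Xi$ is a homeomorphism from $\mathrm{Sym}_8$ onto the positive definite matrices. So, for large $\Lambda'$, the continuous map
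$$A\longmapsto A_0+A-\Xi^{-1}(Z(\tau_A))$$
sends $\mathcal B$ into itself. At a Brouwer fixed point, $Z(\tau_A)=\Xi(A_0)=e^{2\varrho}\,\mathrm{Id}$.

Finally, replacing $R$ by $r^{-1}R(r\,\cdot)$ replaces a solution $Y$ of (13) by $Y/r$. This gives any prescribed positive multiple of the identity as the initial point. ∎
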